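# A covering proof of exponential-square integrability for square functions of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Duong, Wu and Yan extended the Chang–Wilson–Wolff theorem to self-adjoint operators on doubling spaces whose heat kernels satisfy Gaussian and Hölder bounds. We give a short proof of their theorem that uses no dyadic cubes, martingales, atoms or John–Nirenberg inequality. Its core is one $L^1$ estimate, proved by the Vitali lemma and a Calderón–Zygmund splitting. The proof also answers their question of whether the Hölder bound can be dropped.

## 1. Introduction

Let $(X,d)$ be a metric space with a Borel measure $\mu$. Assume that the volumes $V(x,t)=\mu(B(x,t))$ of open balls are positive and finite, and that
$$V(x,\lambda t)\le C\lambda^nV(x,t)\qquad(\lambda\ge1).$$
Consider the following hypotheses.

* **(H1)** $L$ is a nonnegative self-adjoint operator on $L^2(X)$.
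* **(H2)** The kernel of $e^{-tL}$ satisfies $|p_t(x,y)|\le C\,V(x,\sqrt t)^{-1}e^{-d(x,y)^2/(ct)}$.
* **(H3)** For some $\theta\in(0,1]$, and whenever $d(x,x')\le\sqrt t$,
$$|p_t(x,y)-p_t(x',y)|\le C\big(d(x,x')/\sqrt t\big)^\theta\,V(y,\sqrt t)^{-1}.$$

It is not assumed that $e^{-tL}1=1$. Fix any aperture $\alpha>0$ and put
$$Sf(x)=\Big(\int_0^\infty\!\!\int_{B(x,\alpha t)}|t^2Le^{-t\sqrt L}f(y)|^2\,\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.$$
Write $f_B$ for the mean of $f$ on $B$. All constants, including those implicit in $\lesssim$, depend only on $\alpha$, the doubling constants and the constants in the hypotheses being assumed.

**Theorem 1** (Chen–Duong–Wu–Yan [3, Theorem A]). *Assume (H1), (H2) and (H3). There are $\gamma,C>0$ such that, for every $f\in L^2(X)$ with $0<\|Sf\|_\infty<\infty$ and every ball $B$,*
$$\frac1{\mu(B)}\int_B\exp\Big(\gamma\,\frac{|f-f_B|^2}{\|Sf\|_\infty^2}\Big)\,d\mu\le C.\tag{1}$$

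### Previous proofs

Chang, Wilson and Wolff [2] proved the classical Euclidean theorem by reduction to dyadic martingales.

The proof of Theorem 1 in [3, §§2–4] uses adjacent dyadic systems to decompose $f$ into almost orthogonal atoms, and proves a John–Nirenberg inequality for sums of these atoms. A labelling algorithm then sorts the atoms into layers, and the inequality is iterated over the layers. Li, Pipher and Wu [11] recently developed an abstract and multi-parameter form of this scheme. To my knowledge, it is the only approach so far in the generality of Theorem 1.

The closest argument to ours is that of Li and Wu [12, §2], in their study of the vertical Poisson square function on $\mathbb R^n$. They test against a level set, apply Cauchy–Schwarz weighted by its local density, and use an entropy bound [12, (2.9)]. Section 4 below has the same outline. They prove their entropy bound by martingale expansions in adjacent dyadic systems, using a smooth kernel of mean zero. That cancellation is not available here. Related dyadic sums appear in Buckley [1]. For the duality between entropy inequalities and the Chang–Wilson–Wolff inequality, see [8, §3.3].

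### What is new

The new ingredient is Lemma 4, which gives the entropy bound by a covering argument, with no cancellation or smoothness of kernels. Together with one application of Cauchy–Schwarz, it replaces all the dyadic machinery above.

Hypothesis (H3) enters only in an elementary estimate of the large scales. This lets us answer the question, raised at the end of [3, §4], of whether (H1) and (H2) suffice.

**Theorem 2.** *Assume only (H1) and (H2). Then (1) can fail. However, it holds if $f_B$ is replaced by the function $e^{-r^2L}f$, where $r$ is the radius of $B$.*

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. We do not need the standing assumptions $\mu(X)=\infty$ and $\mu(\{x\})=0$ of [3].

### Facts used without proof

Besides the spectral theorem and Lebesgue's differentiation theorem, we use two standard facts.

* **Vitali's lemma.** Every finite family of balls has a disjoint subfamily $\{B_i\}$ whose triples $3B_i$ cover the union of the family. Since $X$ is separable, the resulting bounds for finite unions of balls extend to arbitrary unions.
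* **Finite propagation speed** ([13], [4, §3]). Under (H1) and (H2) there is $c_0>0$ such that $\langle\cos(s\sqrt L)g,h\rangle=0$ whenever the supports of $g,h\in L^2$ are at distance greater than $c_0|s|$.

## 2. Standard kernel bounds

Write
$$A_tg(x)=\frac1{V(x,t)}\int_{B(x,t)}|g|\,d\mu,\qquad d\nu(y,t)=d\mu(y)\,\frac{dt}t .$$
Let $\operatorname{osc}_Bg$ be the essential supremum of $|g(x)-g(x')|$ on $B\times B$. Pointwise statements about $L^2$ functions hold almost everywhere. By Fubini and doubling,
$$\int|h|\,A_tg\,d\mu\lesssim\int|g|\,A_th\,d\mu,\qquad\text{and in particular}\quad\|A_tg\|_1\lesssim\|g\|_1.\tag{2}$$

Bounds of the following kind are well known; compare [7, Lemma 3.5], [6, §2] and [3, §2]. We include the proof for completeness. Fix an integer $\ell\ge n+1$.

**Lemma 3.** *Assume (H1) and (H2). Let $m$ be an even Schwartz function with $\operatorname{supp}\widehat m\subset(-t/c_0,t/c_0)$, and let $M=\sup_\xi(1+t^2\xi^2)^{3\ell}|m(\xi)|$. Then for $g\in L^2$,*
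$$|m(\sqrt L)g|\lesssim M\,A_tg .$$
*If (H3) also holds and $r\le t$, then*
$$\operatorname{osc}_{B(z,r)}m(\sqrt L)g\lesssim M\,(r/t)^\theta A_{2t}g(z).\tag{3}$$

*Proof.* Put $m_j(\xi)=(1+t^2\xi^2)^{j\ell}m(\xi)$ and
$$R=(I+t^2L)^{-\ell}=\frac1{\Gamma(\ell)}\int_0^\infty e^{-st^2L}e^{-s}s^{\ell-1}\,ds.$$
By (H2) and doubling, $\|p_{st^2}(x,\cdot)\|_2\lesssim(1+s^{-n/4})V(x,t)^{-1/2}$. Hence the kernel of $R$ satisfies $\|R(x,\cdot)\|_2\lesssim V(x,t)^{-1/2}$. It follows that $m(\sqrt L)=R\,m_2(\sqrt L)R^*$ has a kernel bounded by
$$C\|m_2\|_\infty V(x,t)^{-1/2}V(y,t)^{-1/2}.$$
This kernel vanishes for $d(x,y)\ge t$, by finite propagation speed and the formula $m(\sqrt L)=\frac1{2\pi}\int\widehat m(s)\cos(s\sqrt L)\,ds$. Thus $|m(\sqrt L)g|\lesssim\|m_2\|_\infty A_tg$, which proves the first claim.

For (3), note that the inequality in (H3) also holds when $d(x,x')>\sqrt t$, by (H2) and doubling. Inserting it in the formula for $R$ gives
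$$|R(x,y)-R(x',y)|\lesssim(d(x,x')/t)^\theta\,V(y,t)^{-1}.$$
Let $g_0=g1_{B(z,2t)}$ and $h=m_1(\sqrt L)g_0$. On $B(z,r)$ we have $m(\sqrt L)g=m(\sqrt L)g_0=Rh$. The preceding paragraph, applied to $m_1$, shows that $h$ vanishes outside $B(z,3t)$ and that $\|h\|_1\lesssim M\|g_0\|_1$. This gives (3). ∎

Fix an even Schwartz function $\varphi\ge0$ with $\varphi(0)=1$ and $\operatorname{supp}\widehat\varphi\subset(-\frac1{3c_0},\frac1{3c_0})$. For example, take the square of the Fourier transform of a narrow even bump of integral one. Define the self-adjoint operators
$$P_t=\varphi(t\sqrt L),\qquad Q_t=t^2L\,\varphi(t\sqrt L).$$
Under (H1) and (H2) they satisfy
$$|P_tg|+|Q_tg|\lesssim A_tg,\tag{4}$$
$$\|Q_t(I-P_s)g\|_1\lesssim(s/t)^2\|g\|_1\qquad(s\le2t),\tag{5}$$
$$\iint|Q_tg|^2\,d\nu\lesssim\|g\|_2^2.\tag{6}$$
Indeed, (4) is Lemma 3. For (5), apply Lemma 3 to $m(\xi)=(t\xi)^2\varphi(t\xi)(1-\varphi(s\xi))$ and use (2). Here $M\lesssim(s/t)^2$, because $|1-\varphi(s\xi)|\lesssim s^2\xi^2$. Finally, (6) follows from the spectral theorem.

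## 3. The key lemma

If $|g|\le\lambda$, then (6) bounds the energy of $g$ by $C\lambda\|g\|_1$. We show that the same bound holds without this assumption, provided we count only the balls on which $|g|$ is at most $\lambda$ *on average*. The only properties of the operators that we use are (4)–(6).

**Lemma 4.** *For $g\in L^1\cap L^\infty$ and $\lambda>0$,*
$$J_\lambda(g):=\iint_{\{(y,t)\,:\,A_{3t}g(y)\le\lambda\}}|Q_tg(y)|^2\,d\nu\lesssim\lambda\|g\|_1 .$$

*Proof.* It suffices to find a set $U$ such that
$$\|g1_U\|_1\le\tfrac12\|g\|_1\qquad\text{and}\qquad J_\lambda(g)\le C\lambda\|g\|_1+J_\lambda(g1_U).\tag{7}$$
Indeed, iterating (7) produces a geometric series. By (6), the remainder after $j$ steps is at most $C2^{-j}\|g\|_\infty\|g\|_1$, which tends to zero.

Call $(y,t)$ *light* if $A_{3t}g(y)\le\lambda$. Let $D$ be a constant with $V(x,3t)\le DV(x,t)$ for all $x,t$. Let $\Omega$ be the union of all balls on which the mean of $|g|$ exceeds $2D^2\lambda$. This set is open, and Vitali's lemma gives
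$$\mu(\Omega)\le\frac{\|g\|_1}{2D\lambda}.$$

*Step 1: light pairs with $B(y,t)\subset\Omega$.* Let $U$ be the union of these balls. Any disjoint family $\{B_i\}$ of them satisfies
$$\sum_i\int_{3B_i}|g|\,d\mu\le\lambda\sum_i\mu(3B_i)\le D\lambda\,\mu(\Omega)\le\tfrac12\|g\|_1 .$$
So $\|g1_U\|_1\le\frac12\|g\|_1$ by Vitali's lemma. Each of these pairs is also light for $g1_U$, and $Q_tg(y)=Q_t(g1_U)(y)$ by (4). Their contribution to $J_\lambda(g)$ is therefore at most $J_\lambda(g1_U)$.

*Step 2: the set $G$ of light pairs with $B(y,t)\not\subset\Omega$.* We may assume $\Omega\ne X$, since otherwise $G$ is empty. Put
$$\rho(x)=d(x,X\setminus\Omega),\qquad g_k=g\,1_{\{2^{k+1}<\rho\le2^{k+2}\}}\quad(k\in\mathbb Z).$$
Split $g=h+\sum_kb_k$, where
$$h=g1_{X\setminus\Omega}+\sum_kP_{2^k}g_k,\qquad b_k=(I-P_{2^k})g_k .$$
By (4) and (2), the series converge absolutely in $L^1$, and $\|h\|_1\lesssim\|g\|_1$.

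By (4), $P_{2^k}g_k(x)=0$ unless $2^k<\rho(x)<5\cdot2^k$. For each $x$ this leaves at most three values of $k$. For these values the ball $B(x,5\cdot2^k)$ is not contained in $\Omega$, so
$$|P_{2^k}g_k(x)|\lesssim A_{5\cdot2^k}g(x)\le2D^2\lambda.$$
Also $|g|\le2D^2\lambda$ outside $\Omega$, by Lebesgue differentiation. Hence $|h|\lesssim\lambda$, and (6) gives
$$\iint|Q_th|^2\,d\nu\lesssim\lambda\|g\|_1.\tag{8}$$

If $(y,t)\in G$, then $\rho<2t$ on $B(y,t)$. Since $b_k$ vanishes where $\rho\le2^k$, we have $Q_tb_k(y)=0$ unless $2^k<2t$. So (5) gives
$$\iint_G|Q_t(g-h)|\,d\nu\le\sum_k\int_{2^{k-1}}^\infty\|Q_tb_k\|_1\frac{dt}t\lesssim\sum_k\|g_k\|_1\le\|g\|_1.\tag{9}$$

Finally, $|Q_tg|\lesssim\lambda$ at light pairs, by (4). The inequality $|a|^2\le|b|^2+2|a||a-b|$ therefore yields
$$|Q_tg|^2\le|Q_th|^2+C\lambda\,|Q_t(g-h)|\qquad\text{on }G.$$
By (8) and (9), the contribution of $G$ is at most $C\lambda\|g\|_1$. This proves (7). ∎

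Step 2 is a Calderón–Zygmund splitting adapted to the operator, in the manner of Duong and McIntosh [5]; see also [6]. The halving in Step 1 is in the spirit of covering proofs of upcrossing inequalities [9] and of the recursion in [10].

## 4. Proof of Theorem 1

Normalize $\|Sf\|_\infty=1$. Put $\tau=3/\alpha$ and
$$F_t=\kappa\,(\tau t)^2Le^{-\tau t\sqrt L}f,\qquad\text{where}\quad\kappa^{-1}=\int_0^\infty s^2\varphi(s)(\tau s)^2e^{-\tau s}\,\frac{ds}s>0.$$
A change of variable and doubling give
$$\int_0^\infty A_{3t}(|F_t|^2)(x)\,\frac{dt}t\lesssim Sf(x)^2\le1\qquad\text{for a.e. }x.\tag{10}$$
Fix $B=B(z,r)$, and let $\Pi$ be the orthogonal projection onto $\ker L$. By the spectral theorem, $f=u+v$, where
$$u=\int_0^rQ_tF_t\,\frac{dt}t,\qquad v=\Pi f+\int_r^\infty Q_tF_t\,\frac{dt}t,$$
and the improper integrals converge in $L^2$.

### Small scales

This part uses only (H1) and (H2). We claim that every $E\subset B$ of positive measure satisfies
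$$\Big(\frac1{\mu(E)}\int_E|u|\,d\mu\Big)^2\le C_1\log\Big(1+\frac{\mu(B)}{\mu(E)}\Big).\tag{11}$$

Choose $g$ with $|g|=1_E$ and $u\bar g=|u|1_E$. Put $\delta=\mu(E)/\mu(B)$ and $w(y,t)=A_{3t}g(y)$. For $t<r$ the function $Q_tg$ vanishes outside $2B$. So by Cauchy–Schwarz,
$$\Big(\int_E|u|\,d\mu\Big)^2=\Big|\int_0^r\langle F_t,Q_tg\rangle\frac{dt}t\Big|^2\le\iint_{2B\times(0,r)}|F_t|^2(w+\delta)\,d\nu\ \cdot\iint\frac{|Q_tg|^2}{w+\delta}\,d\nu .$$

On $2B\times(0,r)$ we have $w+\delta=A_{3t}W$, where $W=1_E+\delta1_{5B}$. By (2) and (10), the first factor is at most
$$C\int W(x)\int_0^\infty A_{3t}(|F_t|^2)(x)\,\frac{dt}t\,d\mu(x)\lesssim\|W\|_1\lesssim\mu(E).$$

For the second factor, Lemma 4 and (6) give $J_\lambda(g)\lesssim\min(\lambda,1)\,\mu(E)$. Since $(w+\delta)^{-1}=\int_w^\infty(\lambda+\delta)^{-2}d\lambda$, we obtain the entropy bound
$$\iint\frac{|Q_tg|^2}{w+\delta}\,d\nu=\int_0^\infty\frac{J_\lambda(g)}{(\lambda+\delta)^2}\,d\lambda\lesssim\mu(E)\int_0^\infty\frac{\min(\lambda,1)}{(\lambda+\delta)^2}\,d\lambda=\mu(E)\log\Big(1+\frac1\delta\Big).$$
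This proves (11).

Taking $E=\{x\in B:|u(x)|>s\}$ in (11) gives $\mu(E)\le2e^{-s^2/C_1}\mu(B)$. Integrating in $s$, we get
$$\frac1{\mu(B)}\int_B\exp\Big(\frac{|u|^2}{2C_1}\Big)\,d\mu\le3.\tag{12}$$

### Large scales

Choose $x_0\in B$ at which (10) holds. For $t\ge r$ we have $B(z,2t)\subset B(x_0,3t)$. By (3), doubling, Cauchy–Schwarz and (10),
$$\operatorname{osc}_B\int_r^\infty Q_tF_t\,\frac{dt}t\lesssim\int_r^\infty\Big(\frac rt\Big)^\theta A_{3t}F_t(x_0)\,\frac{dt}t\lesssim1 .$$
Moreover $\Pi f=P_t\Pi f$ for all $t$. So (3) gives $\operatorname{osc}_B\Pi f\lesssim(r/t)^\theta\mu(B)^{-1/2}\|f\|_2$, which tends to zero as $t\to\infty$. Hence $\operatorname{osc}_Bv\lesssim1$.

### Conclusion

By (11) with $E=B$, we have $|u_B|\lesssim1$. Therefore
$$|f-f_B|\le|u|+|u_B|+\operatorname{osc}_Bv\le|u|+C\qquad\text{on }B.$$
Now (12) gives (1) with $\gamma=1/(4C_1)$. ∎

## 5. Proof of Theorem 2

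### The positive statement

Keep the notation of Section 4. We have
$$f-e^{-r^2L}f=u-e^{-r^2L}u+(v-e^{-r^2L}v).$$
Since (12) did not use (H3), it suffices to bound the last two terms in $L^\infty$.

The function $u$ does not depend on the centre of $B$. So (11) with $E=B$ gives $A_ru\lesssim1$ everywhere. For $j\ge1$ we have $1_{B(x,jr)}\le A_r1_{B(x,(j+1)r)}$, so (2) gives
$$\int_{B(x,jr)}|u|\,d\mu\lesssim V(x,(j+1)r)\lesssim j^nV(x,r).$$
Summing (H2) over annuli yields $\|e^{-r^2L}u\|_\infty\lesssim1$.

Next, $v$ lies in the domain of $L$, and $Lv=\int_r^\infty LQ_tF_t\,dt/t$, the integral converging absolutely in $L^2$. Apply Lemma 3 to $m(\xi)=(t\xi)^4\varphi(t\xi)$, and then use Cauchy–Schwarz and (10). This gives
$$|Lv(x)|\lesssim\int_r^\infty t^{-2}A_tF_t(x)\,\frac{dt}t\lesssim r^{-2}.$$
By (H2), the semigroup is uniformly bounded on $L^\infty$. Hence $v-e^{-r^2L}v=\int_0^{r^2}e^{-sL}Lv\,ds$ is bounded by a constant, as required.

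### The counterexample

On $\mathbb R$, let $\sigma$ be multiplication by $\operatorname{sgn}x$, and let $L=\sigma(-d^2/dx^2)\sigma$. Its heat kernel is the Gaussian kernel times $\operatorname{sgn}x\operatorname{sgn}y$, so (H1) and (H2) hold. For $N>0$ put
$$f(x)=\operatorname{sgn}x\int_1^{e^N}\cos(x\xi)\,\frac{d\xi}\xi .$$
Then $f\in L^2$ by Plancherel's theorem, and
$$|t^2Le^{-t\sqrt L}f|\le a(t):=\int_1^{e^N}(t\xi)^2e^{-t\xi}\,\frac{d\xi}\xi .$$
Since $a\le1$ and $\int_0^\infty a(t)\,dt/t=N$, we have $\|Sf\|_\infty^2\le\alpha N$.

On $B=(-e^{-N},e^{-N})$ we have $f_B=0$ and $|f|\ge N/2$ almost everywhere. So the left side of (1) is at least $e^{\gamma N/(4\alpha)}$, which is unbounded in $N$ for every $\gamma>0$. ∎
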